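# Dark Halos of Neutron Stars: Bounds Valid for Every Nuclear Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study neutron stars that contain dark matter (DM) as a second fluid, and derive bounds in full general relativity without choosing a nuclear equation of state (EoS). First we find a minimum DM fraction below which no halo can form. For fermions of mass 1 GeV with interaction scale 100 MeV it exceeds 5%, so the 220 km halos previously reported at that fraction cannot occur. Next we obtain an exact integral formula for the tidal deformability $\Lambda$. It shows that, for any EoS of either fluid, the fraction of the total mass $M$ outside a radius $b>2M$ is at most $\tfrac67\Lambda M^5/[b^2(b-2M)^3]$. A $1.4M_\odot$ star with $\Lambda\le800$ therefore has less than 1.7% of its mass beyond 20 km. The underlying bound on $\Lambda$ is proved to become exact for light, extended halos. Finally, given the DM EoS and a limit on the central redshift, we bound the total DM fraction, in closed form for bosonic DM.

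## 1 Introduction

Dark matter is known only through its gravity, and the mass, spin and interactions of its particles are still open. Neutron stars offer a way to probe them. If non-annihilating DM collects in a star, it forms either a core inside the visible surface or a halo that extends beyond it. The two cases respond very differently to the tidal field of a companion.

Husain and Thomas [1] combined one fermionic and one bosonic DM model with three nuclear EoSs and integrated the two-fluid equations numerically. At a DM fraction of 5% they reported that the bosons form a core, while the fermions envelop the star out to about 220 km. They also used the tidal deformability to limit the DM fraction. Their limits ranged from 5% to 18%, depending on the models chosen.

Other work has shown that both fermions and bosons can form halos [2–4]. Miao et al. [5] showed that a halo forms exactly when the central enthalpy of the DM exceeds that of the baryons. They estimated the critical fraction by taking the DM mass to be its central density times the cube of the radius, and Ref. [6] made a similar estimate for bosons. Nelson, Reddy and Zhou [2] found that a light halo can dominate the tidal response. They argued on dimensional grounds that this response scales as $\int\epsilon\,r^7dr$, and fitted the resulting constraint to their numerical solutions.

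The most general recent studies sample ensembles of EoSs [7, 8]. Karan et al. [7] sample both sectors and find a DM fraction below about 0.11 for light DM. Their DM is a free Fermi gas at low density, with a mass of 0.2–1.1 GeV. Limits of this kind apply to the ensemble that was sampled.

The central idea of the present study is to replace estimates and sampling by inequalities that every equilibrium star must obey. The main new ingredient is an exact formula for $\Lambda$ whose integrand is positive. It turns the scaling argument of Ref. [2] into a relativistic bound with the best possible leading constant.

Section 2 gives the EoSs and the structural equations. Section 3 treats in turn the distribution of the DM, the tidal deformability and the allowed DM fraction. Section 4 contains the conclusions. All of our numbers are evaluated from closed formulae; no stellar models were integrated numerically.

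## 2 Equation of state

We set $G=c=\hbar=1$. The subscripts $B$ and $D$ label baryonic and dark matter, which interact only through gravity. The DM EoS is written as

$$\epsilon_D=E(h),\qquad h=\int_0^{P_D}\frac{dP}{\epsilon_D+P},$$

where $h$ is the enthalpy. The function $E$ is non-decreasing, and we set $E=0$ for $h<0$.

### 2.1 Self-interacting Fermionic Dark Matter

The fermionic EoS of Ref. [1] is

$$\epsilon_D=\epsilon_F(n)+\frac{n^2}{m_I^2},\qquad P_D=P_F(n)+\frac{n^2}{m_I^2}.\tag{2.1}$$

Here $\epsilon_F$ and $P_F$ describe a free Fermi gas with particle mass $m_\chi$ and number density $n=k_F^3/3\pi^2$. The chemical potential is

$$\mu=m_\chi e^h=\sqrt{k_F^2+m_\chi^2}+2n/m_I^2.\tag{2.2}$$

We have $E'(h)=\mu^2\,dn/d\mu$. The derivative $d\mu/dn=\pi^2/\big(k_F\sqrt{k_F^2+m_\chi^2}\big)+2/m_I^2$ decreases with $n$, so $E$ is convex.

### 2.2 Self-interacting Bosonic Dark Matter

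The condensate of Ref. [1], with scattering length $l_\chi$, has

$$P_D=K\epsilon_D^2,\qquad K=2\pi l_\chi/m_\chi^3,\qquad E(h)=(e^{h/2}-1)/K.\tag{2.3}$$

The bosons of Ref. [2] repel through a vector of mass $m_\phi$ and coupling $g_\chi$. They have $P_D=Km_\chi^2n^2$ and $\epsilon_D=m_\chi n+P_D$, with

$$K=g_\chi^2/(2m_\phi^2m_\chi^2),\qquad E(h)=(e^{2h}-1)/(4K).\tag{2.4}$$

In both models $E$ is convex, $E(0)=0$, and for $h\ge0$

$$E'(h)\ge\frac1{2K},\qquad E(h)\le\frac{e^{2h}-1}{4K}.\tag{2.5}$$

We define the length $L=\sqrt{3K/\pi}$. For the model (2.3), $L=13.28\ {\rm km}\,(l_\chi/{\rm fm})^{1/2}({\rm GeV}/m_\chi)^{3/2}$.

### 2.3 Admissible Neutron star EoSs

We assume only that $\epsilon_B\ge0$ is a non-decreasing, piecewise smooth function of $P_B\ge0$. This covers nucleonic, hyperonic and strange matter, and allows first-order phase transitions. When no DM model is named, the same assumption is made for the DM.

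The star is static and spherical, with a regular centre, a finite radius and no horizon. Neither causality nor stability is assumed.

### 2.4 Structural Equations: Two Fluids And Their Tidal Response

Write the metric as

$$ds^2=-\zeta^2dt^2+N^{-2}dr^2+r^2d\Omega^2,\qquad \zeta=e^\Phi,\qquad N^2=1-2m/r.$$

Let $\epsilon=\epsilon_B+\epsilon_D$ and $P=P_B+P_D$. The two-fluid TOV equations [9] are

$$m'=4\pi r^2\epsilon,\qquad P_i'=-(\epsilon_i+P_i)\Phi',\qquad \Phi'=\frac{W}{r^2N^2},\qquad W=m+4\pi r^3P.\tag{2.6}$$

Each $P_i$, and hence each $\epsilon_i$, is non-increasing in $r$. Fluid $i$ has enclosed mass $m_i(r)$, total mass $M_i$ and radius $R_i$. We put

$$M=M_B+M_D,\qquad f=M_D/M,\qquad R=\max(R_B,R_D).$$

The star has a halo if $R_D>R_B$. Integrating the DM equation gives

$$h(r)=\ln[\zeta(R_D)/\zeta(r)].\tag{2.7}$$

Define $q=4\pi(\epsilon+3P)$ and the Tolman mass $M_T=r^2N\zeta'=W\zeta/N$. Equation (2.6) gives

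$$W'=r^2q-4\pi r^3(\epsilon+P)\Phi',\qquad \Big(\ln\frac\zeta N\Big)'=\frac{4\pi r(\epsilon+P)}{N^2},\qquad M_T'=\frac{r^2q\,\zeta}{N}.\tag{2.8}$$

Let $Z(r)=\sqrt{1-2M/r}$ for $r>2M$, and $Z=0$ otherwise. Then for all $r>0$,

$$0<M_T\le M,\qquad Z\le\zeta\le N\le1.\tag{2.9}$$

Indeed, $M_T$ and $\zeta/N$ increase to their exterior values $M$ and 1. For $r>2M$ we have $N\ge Z$, so $\zeta'=M_T/(r^2N)\le Z'$. Since $\zeta=Z$ outside the star, it follows that $\zeta\ge Z$.

A static quadrupolar tide is described by the metric perturbation $H(r)$ of Ref. [10]. For two fluids, the sound-speed term in its equation is $\sum_i(\epsilon_i+P_i)\,d\epsilon_i/dP_i=-\epsilon'/\Phi'$ (see, e.g., Ref. [7]). With $D=r^2\zeta N$, the equation reads

$$\mathcal LH\equiv\frac{N^2}{D}(DH')'-\left[\frac6{r^2}+4N^2\Phi'^2-4\pi(5\epsilon+9P)+\frac{4\pi\epsilon'}{\Phi'}\right]H=0,\tag{2.10}$$

with $H\propto r^2$ at the centre.

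At a density jump, including one at a surface, $\epsilon'$ contains a delta function. This reproduces the usual junction condition $\Delta(rH'/H)=4\pi r^3\Delta\epsilon/W$ [11]. All integrals with respect to the positive measure $-d\epsilon$ include these jumps.

Outside the star, $\Lambda$ is defined by

$$H\propto r(r-2M)+3\Lambda M^5r^{-3}+O(r^{-4}).\tag{2.11}$$

## 3 Results

### 3.1 The DM fraction needed for a halo

**Result 1.** *Let $b\le R_D$ and $C=m(b)/b$. For every nuclear EoS,*

$$m_D(b)\ge4\pi b^3\int_0^1E\Big(\ln\frac2{3-y}\Big)x^2dx,\qquad y=\sqrt{\frac{1-2Cx^2}{1-2C}}.\tag{3.1}$$

*If $E$ is convex and $R_B\le b\le R_D$, then*

$$f\ge\frac{E(\bar h)}{\bar\epsilon},\qquad \bar h=\frac8{45}\,\frac{C}{1-2C},\qquad \bar\epsilon=\frac{3m(b)}{4\pi b^3}.\tag{3.2}$$

*Proof.* We use Buchdahl's comparison with a uniform star [12]. Since $\epsilon$ is non-increasing, so is $m/r^3$. By (2.8),

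$$(M_T/r^3)'=\frac{\zeta}{Nr^4}(4\pi r^3\epsilon-3m)\le0.$$

For $r=xb\le b$ we therefore have $M_T(r)\ge x^3m(b)\zeta(b)/N(b)$ and $N(r)^2\le1-2Cx^2$. Hence

$$\frac{d\zeta}{dx}\ge\frac{\zeta(b)\,Cx}{\sqrt{1-2C}\sqrt{1-2Cx^2}}.$$

Integrating from $x$ to 1 gives $0<\zeta(r)/\zeta(b)\le(3-y)/2$. Equation (2.7) then gives $h\ge\ln[2/(3-y)]$, which proves (3.1).

Now put $t=1-x^2$. The logarithm vanishes at $t=0$. Because $y(3-y)\le9/4$, its derivative satisfies

$$\frac d{dt}\ln\frac2{3-y}=\frac{C}{(1-2C)\,y(3-y)}\ge\frac49\,\frac C{1-2C}.$$

The mean of $t$ with weight $3x^2dx$ is $2/5$, so the mean of $h$ is at least $\bar h$. Jensen's inequality gives $m_D(b)/m(b)\ge E(\bar h)/\bar\epsilon$. Finally, for $b\ge R_B$ we have $m_D(b)/m(b)=1-M_B/m(b)\le f$. ∎

The ratio of the two sides of (3.1) tends to 1 when the baryons are incompressible, $b=R_B=R_D$, and $E$ is scaled to zero. With $b=R_B$, the bound involves only the visible radius, the mass inside it and the DM EoS.

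We now take the parameters of Ref. [1]: $m_\chi=1$ GeV, $m_I=100$ MeV and $l_\chi=1$ fm. For the bosons, (2.5) gives $f\ge\bar h/(2K\bar\epsilon)$, where $1/2K\simeq2044$ MeV/fm³.

For the fermions we use $\epsilon_D\ge m_\chi n$. Equation (2.2) also gives $h\le k_F^2/2m_\chi^2+2n/(m_\chi m_I^2)$. Thus (3.2) requires

$$\bar h\le0.1864\,\bar n^{2/3}+1.537\,\bar n,\qquad \bar n=f\bar\epsilon/m_\chi\ \text{ in fm}^{-3}.\tag{3.3}$$

| $R_B$ (km) | $\bar h$ | $\bar\epsilon$ (MeV/fm³) | Fermionic DM | Bosonic DM |
|---|---|---|---|---|
| 10 | 0.0627 | 372.8 | 7.8% | 34% |
| 11 | 0.0535 | 280.1 | 8.7% | 39% |
| 12 | 0.0467 | 215.7 | 9.7% | 44% |
| 13 | 0.0415 | 169.7 | 10.8% | 49% |

**Table 1.** DM fractions below which no halo exists for any nuclear EoS. The DM parameters are those of Ref. [1], and $m(R_B)=1.4M_\odot$.

To treat other masses, divide (3.3) by $C$. With $\hat m=m(b)/M_\odot$ and $b$ in km, this gives

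$$\frac{8/45}{1-2.953\,\hat m/b}\le\frac{278f}{b^2}+\frac{5.23f^{2/3}}{\hat m^{1/3}\,b}.\tag{3.4}$$

This inequality has three consequences for these fermions.

1. **There is no halo if $f\le5\%$, $R_B\ge9$ km and $m(R_B)\ge M_\odot$.** Take $b=R_B$ and use $1/(1-s)\ge1+s+s^2$. A halo would require $0.1777\le0.186/b+12.36/b^2$, but the right side is below 0.174.
2. **Any halo of a star with $M\ge M_\odot$ has $R_D<57$ km, whatever the fraction.** Take $b=R_D$ and $f\le1$. For $b\ge57$ the right side of (3.4) is below $8/45$.
3. **A halo with $f=5\%$ and $R_D\ge220$ km requires $M<10^{-5}M_\odot$.** This also follows from (3.4) with $b=R_D$.

The fermionic halos reported in Ref. [1] are therefore not solutions of the equations and parameters stated there. At 5%, both of its DM models form cores in the stars of Table 1.

### 3.2 An exact formula for the tidal deformability

Define the positive measure

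$$d\sigma=4\pi\left[(5\epsilon+25P)\frac{r^6\zeta^5}{N}\,dr+\frac{r^8\zeta^6}{M_T}\,(-d\epsilon)\right].\tag{3.5}$$

**Result 2.** *For every EoS of either fluid, $H$ can be normalised so that $\psi=H/(r^2\zeta^2)$ is non-increasing and tends to 1 at infinity. With this normalisation,*

$$15\Lambda M^5=\int\psi\,d\sigma\ \ge\int d\sigma>0.\tag{3.6}$$

*Let $w(r)=r(r-2M)^2(8r^2-5Mr-10M^2)$ for $r>2M$, and $w=0$ otherwise. Then*

$$\Lambda\ge\frac1{15M^6}\int w\,dm\ \ge\ \frac8{15M^6}\int_{r>2M}r^2(r-2M)^3\,dm.\tag{3.7}$$

*Moreover, for every $b>2M$,*

$$\frac{M-m(b)}M\le c_0\,\frac{\Lambda M^5}{b^2(b-2M)^3},\qquad c_0=3\left(\tfrac58\right)^{8/3}<\tfrac67.\tag{3.8}$$

*Proof.* If $F>0$ and $H=Fu$ solves (2.10), then

$$(DF^2u')'=-\frac D{N^2}\,F\,(\mathcal LF)\,u.\tag{3.9}$$

We apply this identity with two functions,

$$H_0=r^2\zeta^2,\qquad H_1=M_T/H_0.$$

*Step 1: $H$ has no zeros.* This step is the relativistic form of the classical passage to Clairaut's equation; compare Hartle's quadrupole equations [13].

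We have $DH_1=W$ and $W\Phi'=M_T^2/(r^2\zeta^2)$. By (2.8), $M_T'/M_T=r^2q/W$. Therefore

$$DH_1'=r^2q-\frac{2W}r-2W\Phi',\qquad (W\Phi')'=2\Phi'\Big(r^2q-\frac Wr-W\Phi'\Big).$$

Differentiate the first equation, using (2.8) and $q'=4\pi\epsilon'-12\pi(\epsilon+P)\Phi'$. Since $N^2/W=1/(r^2\Phi')$, the result is

$$\begin{aligned}\frac{N^2(DH_1')'}{DH_1}&=\frac{4\pi\epsilon'}{\Phi'}-4\pi(\epsilon+P)-4q+\frac{2N^2}{r^2}+\frac{4W}{r^3}+4N^2\Phi'^2\\&=\frac{4\pi\epsilon'}{\Phi'}-4\pi(5\epsilon+9P)+\frac2{r^2}+4N^2\Phi'^2.\end{aligned}$$

Thus $\mathcal LH_1=-4H_1/r^2$. By (3.9), the ratio $u=H/H_1$ obeys

$$(DH_1^2u')'=\frac{4DH_1^2}{r^2N^2}\,u.\tag{3.10}$$

Near the centre $u\propto r$, and we choose its sign to be positive. Equation (3.10) then keeps both $u$ and $u'$ positive for all $r$. Hence $H>0$.

Outside the star $H_1=M/[r(r-2M)]$. If the coefficient of $r(r-2M)$ in $H$ were zero or negative, $u$ would tend to zero or become negative. That coefficient is therefore positive, and we normalise it to 1.

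*Step 2: the source is positive.* Let $\eta=H_0'/H_0=2/r+2\Phi'$. Equations (2.6) and (2.8) give

$$\frac{N^2}D(D\Phi')'=q,\qquad N^2\frac{D'}D=\frac{2N^2}r+\frac{2m}{r^2}+4\pi r(P-\epsilon).$$

It follows that

$$\begin{aligned}\frac{N^2(DH_0')'}{DH_0}&=\frac{N^2}D(D\eta)'+N^2\eta^2\\&=2q+\frac{6N^2}{r^2}+\frac{4m}{r^3}+8\pi(P-\epsilon)+\frac{8W}{r^3}+4N^2\Phi'^2\\&=\frac6{r^2}+64\pi P+4N^2\Phi'^2.\end{aligned}$$

All terms that do not contain the local matter variables now cancel in (2.10), leaving

$$\mathcal LH_0=4\pi\Big(5\epsilon+25P-\frac{\epsilon'}{\Phi'}\Big)H_0.\tag{3.11}$$

Put $J=DH_0^2=r^6\zeta^5N$ and $Q=-J\psi'$. Using $\Phi'=M_T/(r^2N\zeta)$, equation (3.9) becomes

$$dQ=\psi\,d\sigma,\qquad Q(0)=0.\tag{3.12}$$

By Step 1, $\psi>0$ and $\psi\to1$. Hence $Q\ge0$, so $\psi$ is non-increasing and $\psi\ge1$.

Outside the star $Q$ equals a constant $Q_\infty$, and $\psi=1+Q_\infty/(5r^5)+O(r^{-6})$. Comparison with (2.11) gives $Q_\infty=15\Lambda M^5$. This proves (3.6).

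*Step 3: removal of the metric.* By (2.9),

$$15\Lambda M^5\ge4\pi\int5\epsilon\,r^6Z^6dr+\frac{4\pi}M\int r^8Z^6(-d\epsilon).\tag{3.13}$$

Integrate the last term by parts, using $(r^8Z^6)'=r^4(r-2M)^2(8r-10M)$ for $r>2M$. This gives the first inequality in (3.7). The second holds because $8r^2-5Mr-10M^2\ge8r(r-2M)$ in that range.

To prove (3.8), write

$$M-m(b)=\frac{4\pi}3\int_{r>b}(r^3-b^3)(-d\epsilon).$$

The ratio $(r^3-b^3)/r^8$ is largest at $r^3=8b^3/5$, where it equals $c_0/(5b^5)$. Equation (3.13) gives $4\pi\int_{r>b}r^8(-d\epsilon)\le15\Lambda M^6/Z(b)^6$. Combining these two facts proves (3.8). ∎

Table 2 evaluates (3.8) for the limit $\Lambda\le800$ from GW170817 [14], which is the value used in Refs. [1, 2]. The entries scale linearly with the limit on $\Lambda$.

| $b$ (km) | 15 | 20 | 30 | 50 | 100 |
|---|---|---|---|---|---|
| Mass fraction beyond $b$ | 0.090 | 0.017 | $1.7\times10^{-3}$ | $1.1\times10^{-4}$ | $3.0\times10^{-6}$ |

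**Table 2.** Upper limits for $M=1.4M_\odot$ and $\Lambda\le800$. They hold for every nuclear EoS and every DM EoS.

### 3.3 Light and extended halos

Define a length $\rho$ by $\rho^5=M^{-1}\int r^5dm$.

**Result 3.** *Along any sequence of stars with $f\to0$ and $R_B/\rho\to0$, whatever their EoSs,*

$$\Lambda=\frac8{15}\Big(\frac\rho M\Big)^5\,[1+o(1)].\tag{3.14}$$

The right side has the form of Kopal's Newtonian approximation for the apsidal constant of a centrally condensed star [15]. Here the central star may be strongly relativistic.

*Proof.* Set $a=\sqrt{\rho R_B}$. Then $a/\rho\to0$ and $R_B/a\to0$. Also $M/a\to0$, because $2(1-f)M<R_B$. The region $r\le a$ contributes at most $a^5$ to $\rho^5$, so (3.7) gives the lower bound in (3.14).

For the upper bound we work in $r\ge a$, where only DM is present. By (2.9) and $M_T\ge m\zeta/N$, the quantities $\zeta$, $N$ and $M_T/M$ tend to 1 uniformly there, and $r\Phi'\to0$.

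Integrating $(P\zeta)'=-\epsilon\zeta'$ gives $P\zeta\le\epsilon(1-\zeta)$, so eventually $P\le\epsilon$. Hence

$$d\sigma\le4\pi[1+o(1)]\Big[\frac{r^8}M(-d\epsilon)+30\epsilon r^6dr\Big],\qquad g(r)\equiv\int_r^\infty\frac{ds}{J(s)}=\frac{1+o(1)}{5r^5}.$$

Since $\epsilon_D$ is non-increasing, $4\pi a^3\epsilon(a)\le3fM$. Integration by parts then gives

$$\sigma_a\equiv\int_{r>a}d\sigma\le[1+o(1)]\Big(3fa^5+8\rho^5+\frac{30M}a\rho^5\Big)=8\rho^5[1+o(1)],$$

$$\theta\equiv\int_{r>a}g\,d\sigma\le\frac{1+o(1)}5\Big(6f+\frac{30fM}a\Big)\to0.$$

In Step 1 we showed that $u=\psi H_0^2/M_T$ is increasing. As $M_T$ is non-decreasing, this gives $-\psi'/\psi\le4/r+4\Phi'$. Thus $Q\le4r^5\psi\,[1+o(1)]$, and eventually $gQ\le5\psi/6$ for all $r\ge a$.

Let $A=\psi-gQ$, so that $\psi\le6A$. By (3.12), $dA=-g\psi\,d\sigma$, and $A(\infty)=1$. Therefore $A$ is non-increasing and

$$A(a)-1\le6\theta A(a).$$

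It follows that $A(a)\to1$ and $Q(a)=O(a^5)$. Finally,

$$Q_\infty=Q(a)+\int_{r>a}(A+gQ)\,d\sigma\le O(a^5)+A(a)\sigma_a+\theta Q_\infty .$$

Hence $15\Lambda M^5=Q_\infty\le8\rho^5[1+o(1)]$. ∎

As an example, surround a fixed uniform star of low compactness by uniform DM, with $R_D\to\infty$ and $f=R_B/R_D$. Then $\Lambda\simeq f(R_D/M)^5/5$. With $b^3=5R_D^3/8$, the ratio of the two sides of (3.8) tends to 1. So neither $8/15$ in (3.7) nor $c_0$ in (3.8) can be improved.

Result 3 also gives the limiting laws for particular DM models. Let $E=\mathcal A\,e(h)$, where $e$ is a fixed function with $e(h)\simeq h^\nu$ as $h\to0$ and $0\le\nu<3$. Keep $M$ fixed, $R_B$ bounded and $\zeta(0)$ bounded away from zero. Let $f\to0$ with $fR_D^5\to\infty$.

For $r\ge\sqrt{MR_D}$ we have $\Phi'\simeq M/r^2$, so $h\simeq M(1/r-1/R_D)$ uniformly. At smaller radii, (2.9) shows that $h$ is bounded and $O(M/r)$. That region therefore holds a vanishing share of the DM mass. In terms of Euler's beta function,

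$$M_D\simeq4\pi\mathcal AM^\nu R_D^{3-\nu}\,\mathrm B(3-\nu,\nu+1),\qquad \rho^5\simeq fR_D^5\,\frac{\mathrm B(8-\nu,\nu+1)}{\mathrm B(3-\nu,\nu+1)}.$$

Bosons have $\nu=1$ and $\mathcal A=1/2K$, which gives

$$f\simeq\frac{R_D^2}{L^2},\qquad \Lambda\simeq\frac2{35}\,f^{7/2}\Big(\frac LM\Big)^5.\tag{3.15}$$

Free fermions have $\nu=3/2$ and $\mathcal A=2^{3/2}m_\chi^4/3\pi^2$, which gives

$$f\simeq\frac{\sqrt2}6\,m_\chi^4M^{1/2}R_D^{3/2},\qquad \Lambda\simeq\frac{33}{1280}\,f\Big(\frac{R_D}M\Big)^5.\tag{3.16}$$

At fixed large $\Lambda$, equation (3.15) gives $g_\chi/m_\phi\propto m_\chi M_D^{-7/10}$. The numerical fit of Ref. [2] has this form, with exponent $-2/3$.

### 3.4 The total DM fraction

Some information on the EoSs is needed to bound $f$ itself. Splitting a single fluid into two proportional parts gives any value of $f$ without changing $\Lambda$. We therefore specify $E(h)$ and assume a limit $\zeta(0)\ge\zeta_0>0$ on the central redshift.

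This last assumption is mild. We have $\zeta(0)\ge Z(R_B)e^{-h_B(0)}$, where $h_B(0)$ is the central baryonic enthalpy. For $M=1.4M_\odot$ and $R_B\ge10$ km, the choice $\zeta_0=1/2$ is valid whenever $h_B(0)\le0.42$. Typical values of $h_B(0)$ are 0.1–0.3 [5].

Define two non-decreasing functions of $b\ge R_B$:

$$U(b)=4\pi\int_0^bE\Big(\ln\frac{Z(b)}{\max[\zeta_0,Z(r)]}\Big)r^2dr,$$

$$T(b)=\frac{4\pi}{15M^6}\int_{R_B}^bE\Big(\frac12\ln\frac{1-2M_B/b}{1-2M_B/r}\Big)w(r)\,r^2dr.$$

**Result 4.** *For any DM EoS, if $M_D>U(b)$ for some $b\ge R_B$, then $R_D>b$ and $\Lambda\ge T(b)$.*

*For either bosonic model,*

$$R_D\le R_*\equiv M+\sqrt{M^2+\big(\tfrac{35}2\Lambda M^5L^2\big)^{2/7}},\tag{3.17}$$

*with no condition on the redshift. If also $\zeta(0)\ge1/2$, then with $b=\max(R_B,R_*)$,*

$$f\le\frac{b^2+6Mb+24M^2\ln(3b/2M)}{L^2}.\tag{3.18}$$

*Proof.* If $R\le b$, then $\zeta(R_D)\le\zeta(b)=Z(b)$. Equations (2.7) and (2.9) then give $M_D\le U(b)$. So $M_D>U(b)$ forces $R_D>b$.

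For $r\ge R_B$ we have $\Phi'\ge M_B/[r(r-2M_B)]$. Integrating up to $b$ shows that $h(r)$ is at least the argument of $E$ in $T(b)$. Equation (3.7) then gives $\Lambda\ge T(b)$.

For bosons, (2.5) gives $-d\epsilon\ge\Phi'dr/2K$ on $r<R_D$. Hence $d\sigma\ge(6/L^2)\,r^6Z^5dr$ there. For $r>2M$,

$$\frac17\frac d{dr}(rZ)^7=r^5Z^5(r-M)\le r^6Z^5.$$

If $R_D>2M$, equation (3.6) therefore yields

$$\Lambda M^5\ge\frac{2}{35L^2}\,[R_D(R_D-2M)]^{7/2},$$

which is (3.17). If $R_D\le2M$, then (3.17) holds trivially.

It remains to bound $U(b)$ for $\zeta_0=1/2$. Put $r_0=8M/3$, so that $Z(r_0)=1/2$. Since $b\ge R$ and $\zeta(0)\ge1/2$, we have $b\ge r_0$. With $s=\max(r,r_0)$, equation (2.5) gives

$$\frac{U(b)}M\le\frac6{L^2}\int_0^b\frac{r^2(1-s/b)}{s-2M}\,dr.$$

Let $\delta=1-r_0/b$. The range $r<r_0$ contributes $\frac{256}{27}M^2\delta$ to the integral. For $r>r_0$ we use $r^2/(r-2M)=r+2M+4M^2/(r-2M)$. This range contributes at most

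$$\frac{b^2}6+Mb-\frac{80}9M^2\delta+4M^2\Big(\ln\frac{3b}{2M}-\delta\Big).$$

The coefficients of $\delta$ have a negative sum, so those terms may be dropped. This proves (3.18). ∎

We give two examples, both with $M=1.4M_\odot$, $\Lambda\le800$ and $\zeta(0)\ge1/2$.

First take the condensate (2.3) with $l_\chi=1$ fm and $m_\chi=100$ MeV, so that $L=420$ km. Then $R_D<40$ km and $f<1.4\%$. The same bound on $U$, applied at $b=R_B=12$ km, shows that these bosons must form a halo once $f>0.3\%$.

Next take the model (2.4) with $m_\chi=100$ MeV and $g_\chi/m_\phi=0.5$ MeV⁻¹, so that $L=8.32\times10^3$ km. Then $R_D<89$ km, and the upper limit on $M_D$ is $1.9\times10^{-4}M_\odot$. For these parameters and the APR nuclear EoS, Ref. [2] found numerically that $\Lambda=800$ is reached at $M_D=1.7\times10^{-4}M_\odot$. In this case, allowing every nuclear EoS that meets the redshift condition weakens the limit by only about 12%.

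## 4 Conclusion

Whether DM forms a core or a halo is not decided by its statistics. The fermions of Ref. [1] cannot form a halo at a fraction of 5% in any star with $R_B\ge9$ km and $m(R_B)\ge M_\odot$. Light bosons, on the other hand, must form one at a fraction well below 1%. Equation (3.1) gives a proved threshold where Refs. [5, 6] gave estimates.

The tidal deformability is an integral of a positive quantity over the star. It therefore limits the mass beyond any radius $b>2M$, with no model for either kind of matter. Table 2 applies to every $1.4M_\odot$ star with $\Lambda\le800$, including those outside the ensembles of Refs. [7, 8]. Its constant $c_0$ cannot be lowered. Once the DM EoS and a limit on the central redshift are given, Result 4 limits the total fraction as well.

The bounds assume non-rotating perfect fluids coupled only by gravity. They do not address the maximum mass, and they give little information on compact cores of heavy DM, for which mass and radius measurements remain the better probe. They also concern the static deformability. A limit on $\Lambda$ from an inspiral applies only if the halos do not overlap during the relevant part of the signal; Ref. [2] required $R_D\lesssim150$ km for this reason.

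Since (3.8) is linear in $\Lambda$, any tighter gravitational-wave limit lowers the entries of Table 2 in the same proportion.
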